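\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Projections of self-similar measures in each direction]
{An elementary proof of absolute continuity and dimension conservation
in each direction for planar self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rapaport proved that if the complex contraction ratio avoids a set of
dimension $0$, then a homogeneous planar self-similar measure with strong
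separation, irrational rotation and $L^q$ dimension above $1$ has an $L^q$
projection in every direction, and all of these projections conserve
dimension. His proof depends on Shmerkin's theorem on $L^q$ dimensions, and
through it on additive combinatorics. We give a short proof, valid for all
$1<q<\infty$, in which that theorem is replaced by a direct argument using
H\"older's inequality and the equidistribution of an irrational rotation.
The proof also shows that the density depends on the direction continuously
in the $L^q$ norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\C$ be the open unit disc and $S$ the unit circle. Take
$0\ne\lambda\in\D$ with $\arg\lambda\notin\pi\Q$, and let
\begin{equation}\label{eq:ssm}
\nu=\sum_{i\in\Lambda}p_i\cdot f_i\nu,\qquad f_i(w)=\lambda w+a_i,
\end{equation}
be a self-similar measure with the strong separation condition (SSC). For
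$z\in S$ put $P_zw=\mathrm{Re}(z\overline{w})$. We are concerned with the
projections $P_z\nu$, and with the conditional measures $\nu_{z,w}$ of $\nu$
on the fibres of $P_z$, when $\dim_H\nu>1$.

Every $P_z\nu$ then has dimension $1$, by Hochman and Shmerkin \cite{HS}, and
the directions in which it is singular form a set of dimension $0$, by
Shmerkin and Solomyak \cite{SS1}. Rapaport showed that this set can be
residual \cite{Ra1}, but that for most $\lambda$ it is empty.

\begin{thm*}[Rapaport \cite{Ra2}]
There is a set $\E\subset\D$ of Hausdorff dimension $0$ with the following
property. If $\nu$ is as above, $\lambda\notin\E$ and $\dim_H\nu>1$, then for
some $1<q<\infty$,
\begin{enumerate}
\item every projection $P_z\nu$ has a density in $L^q(\R)$;
\item this density is a weakly continuous function of $z\in S$;
\item for each $z\in S$ and $\nu$-a.e.\ $w$, the measure $\nu_{z,w}$ is exact
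dimensional, of dimension $\dim_H\nu-1$.
\end{enumerate}
\end{thm*}

The full result, \cite[Theorem 3.1]{Ra2}, allows every $q$ for which the
$L^q$ dimension $D_q(\nu)$ exceeds $1$, and adds that $P_z\nu$ is equivalent
to Lebesgue measure on its support. We give a new proof of the full result,
with norm continuity in place of weak continuity. Apart from textbook facts
we quote only the Erd\H{o}s--Kahane type theorem of \cite{SS2}, and it serves
only to show that $\dim_H\E=0$.

The deep input in \cite{Ra2} is Shmerkin's theorem \cite[Theorem 8.2]{Sh2},
by which $D_q(\nu)>1$ implies $D_q(P_z\nu)=1$ for all $z$. For $q\le2$ this
implication can be obtained from Marstrand's theorem and a subadditive
cocycle over the rotation; see \cite{GSSY}, which follows Nazarov, Peres and
Shmerkin \cite{NPS}. For $q>2$ Marstrand's theorem is not available, and the
proof in \cite{Sh2} rests on an inverse theorem for $L^q$ norms of
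convolutions. The recent extension \cite{SU} to non-homogeneous systems adapts
the same machinery. Other recent results on absolute continuity in every
direction concern $\R^d$ with $d\ge3$ \cite{ARW,JS1}, or assume a Diophantine
condition which homogeneous systems do not satisfy \cite{JS2}.

Our contribution is a direct proof of this implication for all $q$
(Proposition \ref{prop:main}). Suppose that, on average over $z$, the $q$-th
power of the $L^q$ norm of $P_z\nu$ at scale $|\lambda|^n$ grows more slowly
than $b^n$, where $b>1$. We show that the $q$-th powers of the densities at
that scale are then bounded pointwise by the projections of a \emph{single}
planar measure, of mass $O(b^n)$. As this measure does not depend on $z$, the
usual $L^2$ transversality estimate applies to it. That estimate improves $b$
to $b^{(2q-2)/(2q-1)}$, so there can be no exponential growth. The resulting
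bound is uniform in $z$, which also removes the need for the Baire category
and weak compactness arguments of \cite{Ra2}.

Several ideas are borrowed. Cutting words into blocks and averaging along the
rotation comes from \cite{NPS,GSSY}, and the transversality estimate is
Kaufman's \cite{Ka}. Our argument was suggested by Austin's proof \cite{Au} of
the slicing theorem of Shmerkin \cite{Sh2} and Wu \cite{Wu}. Austin uses that
the rotation has zero entropy, and that two distinct points on a line
determine its direction; Lemma \ref{lem:maj} is a finitary $L^q$ substitute
for the first of these facts. Section \ref{sec:12} is a version, uniform in
$z$, of the convolution argument of \cite{Sh1,SS1}. Sections \ref{sec:3} and
\ref{sec:4} are shortened forms of arguments in \cite{Ra2}, the second of
which goes back to \cite{MS,PSS}; see \cite{JS1} for another adaptation.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:results} contains
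the precise statements. The main estimate is proved in Section
\ref{sec:main}, and the theorem is deduced from it in Sections
\ref{sec:12}--\ref{sec:4}.

\section{Preliminaries}\label{sec:prelim}

We write $\Leb$ for Lebesgue measure on $\R$, $dz$ for arc length on $S$
normalised to have mass $1$, and $B(x,\delta)$ for a closed ball. Constants
implied by $O(\cdot)$ never depend on the scale $n$ or on the direction $z$.

\subsection{Self-similar sets and measures}

Let $\Lambda$ be a finite set, $\mathbf a=(a_i)\in\C^\Lambda$, $p=(p_i)$ a
probability vector with positive entries, and $\lambda=r\alpha$ with $0<r<1$
and $\alpha\in S$. The compactly supported probability measure satisfying
\eqref{eq:ssm} is denoted by $\nu=\nu^p_{\lambda,\mathbf a}$, and its support
by $K$. It is the law of $\sum_{j\ge0}\lambda^ja_{\omega_j}$, where the
$\omega_j$ are independent with law $p$. For $u=u_1\dots u_n\in\Lambda^n$ set
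\[
f_u=f_{u_1}\circ\dots\circ f_{u_n},\quad p_u=p_{u_1}\cdots p_{u_n},\quad
K_u=f_u(K),\quad x_u=f_u(0).
\]
The SSC means that the sets $K_i$, $i\in\Lambda$, are disjoint. In that case
$d>0$ denotes the least distance between two of them.

Call the system \emph{normalised} if every $f_i$ maps $\overline\D$ into
itself and $a_{i_0}=0$ for some $i_0\in\Lambda$. Then
$0\in K\subset\overline\D$, so $x_u\in K_u$. A translation and a dilation of
the plane make any system normalised. They change neither $\lambda$ nor the
validity of Theorem \ref{thm:main} below, so \emph{we assume throughout that
the system is normalised}.

\subsection{Projections and disintegrations}

For $u\in\Lambda^n$ and $z\in S$,
\begin{equation}\label{eq:rot}
P_zf_u(w)=P_zx_u+r^nP_{\alpha^{-n}z}w .
\end{equation}
Let $J^z_u=P_zf_u(\overline\D)=[P_zx_u-r^n,P_zx_u+r^n]$. For every word $v$,
\begin{equation}\label{eq:nest}
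J^z_{uv}=P_zx_u+r^nJ_v^{\alpha^{-n}z}\subset J^z_u .
\end{equation}
As a substitute for the density of $P_z\nu$ at scale $r^n$ we use
\[
G^z_n=r^{-n}\sum_{u\in\Lambda^n}p_u1_{J^z_u},\qquad\text{for which }
\int G_n^z\,d\Leb=2 .
\]

The disintegration $\{\nu_{z,w}\}_{w\in\C}$ of $\nu$ over $P_z$ consists of
probability measures which depend only on $P_zw$, are carried by
$K\cap P_z^{-1}(P_zw)$ for $\nu$-a.e.\ $w$, and satisfy, for each Borel set
$A\subset\C$,
\begin{equation}\label{eq:disint}
\nu_{z,w}(A)=\frac{dP_z(\nu|_A)}{dP_z\nu}(P_zw)\quad\text{for $\nu$-a.e.\ }w .
\end{equation}

\subsection{Dimension of measures}

A measure $\mu$ has exact dimension $t$ if
$\log\mu(B(w,\delta))/\log\delta\to t$ as $\delta\downarrow0$, for
$\mu$-a.e.\ $w$. Under the SSC, the Hausdorff and $L^q$ dimensions of $\nu$
are given by the standard formulas
\begin{equation}\label{eq:dims}
\dim_H\nu=\frac{\sum_ip_i\log p_i}{\log r},\qquad
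D_q(\nu)=\frac{\log\sum_ip_i^q}{(q-1)\log r}\quad(1<q<\infty).
\end{equation}
Thus the condition $D_q(\nu)>1$, which forces $|\Lambda|\ge2$, is equivalent
to
\begin{equation}\label{eq:rho}
\rho:=r^{1-q}\sum_{i\in\Lambda}p_i^q<1 .
\end{equation}

\subsection{The exceptional set of parameters}

Say that $\lambda\in\D\setminus\R$ is \emph{good} if, for all $\Lambda$ and
$p$, and all $\mathbf a$ whose entries are not all equal, there are
$C,\gamma>0$ such that
\begin{equation}\label{eq:decay}
\Bigl|\int e^{i\,\mathrm{Re}(\xi\overline w)}\,
d\nu^p_{\lambda,\mathbf a}(w)\Bigr|\le C|\xi|^{-\gamma}
\quad\text{for all }0\ne\xi\in\C .
\end{equation}
By \cite[Theorem D(i)]{SS2}, the set $\E'$ of those
$\lambda\in\D\setminus\R$ which are not good has Hausdorff dimension $0$.
Hence so does
\[
\E=\{\lambda\in\D:\lambda^k\in\E'\text{ for some }k\ge1\}.
\]
This is the exceptional set of \cite{Ra2}, with the smallest possible choice
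of $\E'$.

\section{Statement of results}\label{sec:results}

\begin{thm}\label{thm:main}
Let $\nu=\nu^p_{\lambda,\mathbf a}$ satisfy the SSC, where
$\lambda\in\D\setminus\E$ and $\arg\lambda\notin\pi\Q$. Let $1<q<\infty$ be
such that $D_q(\nu)>1$. Then,
\begin{enumerate}
\item for each $z\in S$, the measure $P_z\nu$ has a density $g_z\in L^q(\R)$;
\item the map $z\mapsto g_z$ is continuous from $S$ to
$(L^q(\R),\|\cdot\|_q)$, and so also weakly continuous;
\item for each $z\in S$ and $\nu$-a.e.\ $w$, the measure $\nu_{z,w}$ has exact
dimension $\dim_H\nu-1$;
\item for each $z\in S$, the measure $P_z\nu$ is equivalent to
$\Leb|_{P_z(K)}$.
\end{enumerate}
\end{thm}

By \eqref{eq:dims}, $D_q(\nu)\to\dim_H\nu$ as $q\downarrow1$, so Theorem
\ref{thm:main} contains the theorem in the introduction. The heart of its
proof is the following estimate, in which no exceptional set appears.

\begin{prop}\label{prop:main}
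Assume the SSC, that $\arg\lambda\notin\pi\Q$, and that \eqref{eq:rho} holds
for a given $1<q<\infty$. Then for every $b>1$,
\[
\sup_{z\in S}\|G^z_n\|_q^q=O(b^n).
\]
\end{prop}

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

Set
\[
A_n=\int_S\|G_n^z\|_q^q\,dz,\qquad
\beta=\max\Bigl\{1,\ \liminf_{n\to\infty}A_n^{1/n}\Bigr\}.
\]
Since $G^z_n\le r^{-n}$, the number $\beta$ is finite. The point of the next
lemma is that the weights $\sigma_u$ do not depend on the direction.

\begin{lem}\label{lem:maj}
Let $b>\beta$. There are weights $\sigma_u\ge0$, indexed by finite words, with
$\sum_{u\in\Lambda^n}\sigma_u=O(b^n)$ and the following property. If $z\in S$,
$U\subset\Lambda^n$, and the intervals $J^z_u$, $u\in U$, have a common point,
then
\begin{equation}\label{eq:maj}
\Bigl(r^{-n}\sum_{u\in U}p_u\Bigr)^q\le r^{-n}\sum_{u\in U}\sigma_u .
\end{equation}
\end{lem}

\begin{proof}
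Fix $m\ge1$ with $5^qA_m<b^m$. For $\zeta\in S$ and $v\in\Lambda^m$ let
\[
h_\zeta(v)=\sum\bigl\{p_{v'}:v'\in\Lambda^m,\
|P_\zeta(x_v-x_{v'})|\le4r^m\bigr\}>0 .
\]
We need two properties of these numbers. First, suppose that
$|z-\zeta|\le r^m$, and that the intervals $J^z_v$, for $v$ in some set
$V\subset\Lambda^m$, have a common point. For $v,v'\in V$ we have
$|P_z(x_v-x_{v'})|\le2r^m$ and $|x_v-x_{v'}|\le2$, hence
$|P_\zeta(x_v-x_{v'})|\le4r^m$. So $h_\zeta(v)\ge\sum_{v'\in V}p_{v'}$ for
$v\in V$, which gives
\begin{equation}\label{eq:h1}
\sum_{v\in V}\frac{p_v}{h_\zeta(v)}\le1 .
\end{equation}
Second, let $F(x)=\sum_{j=-2}^2G_m^\zeta(x+2jr^m)$. If $x\in J^\zeta_v$ and
$v'$ is counted in $h_\zeta(v)$, then $J^\zeta_{v'}$ contains one of the five
points $x+2jr^m$. Thus $r^{-m}h_\zeta(v)\le F$ on $J_v^\zeta$, and so
\begin{equation}\label{eq:h2}
r^{m(1-q)}\sum_{v\in\Lambda^m}p_vh_\zeta(v)^{q-1}
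\le\int G^\zeta_mF^{q-1}\,d\Leb\le\|F\|_q^q\le5^q\|G^\zeta_m\|_q^q .
\end{equation}

Fix a finite $r^m$-dense set $Z\subset S$. Write $n=km+\ell$ with
$0\le\ell<m$, and cut $u\in\Lambda^n$ as $u=v_0\dots v_{k-1}v_*$, with
$v_j\in\Lambda^m$ and $v_*\in\Lambda^\ell$. Define
\[
H_\zeta(u)=\prod_{j<k}h_{\alpha^{-jm}\zeta}(v_j),\qquad
\sigma_u=r^{n(1-q)}p_u\sum_{\zeta\in Z}H_\zeta(u)^{q-1}.
\]
By \eqref{eq:h2} and the inequality of arithmetic and geometric means, for
$k\ge1$,
\[
\sum_{u\in\Lambda^n}\sigma_u\le r^{m(1-q)}\sum_{\zeta\in Z}
\Bigl(\frac{5^q}{k}\sum_{j<k}\|G_m^{\alpha^{-jm}\zeta}\|_q^q\Bigr)^k .
\]
The function $z\mapsto\|G^z_m\|_q^q$ is continuous and $\alpha^m$ is not a
root of unity. By Weyl's equidistribution theorem, each of the finitely many
brackets tends to $5^qA_m<b^m$ as $k\to\infty$. Hence
$\sum_{u\in\Lambda^n}\sigma_u=O(b^n)$.

Now let $z$ and $U$ be as in the statement, and pick $\zeta\in Z$ with
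$|z-\zeta|\le r^m$. Fix $v_0,\dots,v_{j-1}$ and consider the blocks $v_j$
which follow them in words of $U$. By \eqref{eq:nest}, the intervals
$J_{v_j}^{\alpha^{-jm}z}$ have a common point, so \eqref{eq:h1} applies to
these blocks, with directions $\alpha^{-jm}z$ and $\alpha^{-jm}\zeta$. Summing
over $v_*,v_{k-1},\dots,v_0$, in this order, we get
$\sum_{u\in U}p_u/H_\zeta(u)\le1$. By H\"older's inequality,
\[
\Bigl(\sum_{u\in U}p_u\Bigr)^q
\le\Bigl(\sum_{u\in U}p_uH_\zeta(u)^{q-1}\Bigr)
\Bigl(\sum_{u\in U}\frac{p_u}{H_\zeta(u)}\Bigr)^{q-1}
\le r^{n(q-1)}\sum_{u\in U}\sigma_u ,
\]
which is \eqref{eq:maj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $b>\beta$. Taking $U=\{u\in\Lambda^n:x\in J^z_u\}$ in \eqref{eq:maj} and
integrating in $x$, we get $\|G^z_n\|_q^q\le2\sum_u\sigma_u=O(b^n)$ for all
$z$. It remains to prove that $\beta=1$.

Write $G^z_n=\sum_{i\in\Lambda}G^z_{n,i}$, where $G^z_{n,i}$ is the
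contribution of the words with first letter $i$. By \eqref{eq:nest},
$G^z_{n,i}(x)=p_ir^{-1}G_{n-1}^{\alpha^{-1}z}\bigl((x-P_za_i)/r\bigr)$, so
\begin{equation}\label{eq:diag}
\sum_i\int_S\int_\R(G^z_{n,i})^q\,dx\,dz=\rho A_{n-1}.
\end{equation}
If $u,u'\in\Lambda^n$ have different first letters then $|x_u-x_{u'}|\ge d$.
The set of $z$ with $|P_z(x_u-x_{u'})|\le2r^n$ therefore has measure
$O(r^n)$, and
\[
\int_S\Leb(J^z_u\cap J^z_{u'})\,dz=O(r^{2n}),
\]
uniformly in $u$ and $u'$. By \eqref{eq:maj} we have
$(G^z_{n,i})^q\le r^{-n}\sum_{u_1=i}\sigma_u1_{J^z_u}$. Since the weights do
not depend on $z$, it follows that
\begin{equation}\label{eq:off}
\sum_{i\ne j}\int_S\int_\R(G^z_{n,i}G^z_{n,j})^q\,dx\,dz
=O\Bigl(\Bigl(\sum_{u\in\Lambda^n}\sigma_u\Bigr)^2\Bigr)=O(b^{2n}).
\end{equation}

Let $\eta=(1-\rho^{1/q})/|\Lambda|$, which is positive by \eqref{eq:rho}. For
$R>0$ and numbers $t_i\ge0$, $i\in\Lambda$, with sum $t$,
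\begin{equation}\label{eq:three}
t^q\le R^{q-1}t+\rho^{-1}\sum_it_i^q+\eta^{-2q}R^{-q}\sum_{i\ne j}(t_it_j)^q .
\end{equation}
Indeed, the first term on the right suffices if $t\le R$, and the second
suffices if some $t_i\ge\rho^{1/q}t$. In the remaining case $t>R$ and the two
largest of the $t_i$ are both at least $\eta t$, so the third term suffices.

Apply \eqref{eq:three} with $t_i=G^z_{n,i}(x)$ and $R=b^{2n/(2q-1)}$, and
integrate in $x$ and $z$. By \eqref{eq:diag} and \eqref{eq:off},
\[
A_n\le2R^{q-1}+A_{n-1}+O(R^{-q}b^{2n})=A_{n-1}+O(b^{\theta n}),
\qquad\theta=\frac{2q-2}{2q-1}.
\]
As $b^\theta>1$, this gives $A_n=O(b^{\theta n})$, and so $\beta\le b^\theta$.
Letting $b\downarrow\beta$ we get $\beta\le\beta^\theta$. Since $\theta<1$, we
conclude that $\beta=1$.
\end{proof}

\section{Proof of parts (1) and (2) of Theorem \ref{thm:main}}\label{sec:12}

From now on $\nu$ and $q$ are as in Theorem \ref{thm:main}. Choose $k\ge2$
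with $\rho^k<\sum_ip_i^q$, and put $s=r^k$. Splitting the series
$\sum_j\lambda^ja_{\omega_j}$ according to whether $k$ divides $j$, we get
\[
\nu=\mu*\kappa,\qquad\kappa=\nu^p_{\lambda^k,\mathbf a},
\]
where $\mu$ is the self-similar measure with maps and weights
\[
f_{i_0v}(w)=\lambda^kw+\sum_{j=1}^{k-1}\lambda^ja_{v_j}
\quad\text{and}\quad p_v,\qquad v\in\Lambda^{k-1}.
\]
These maps belong to the $k$-th iterate of the original system, so they
satisfy the SSC. They form a normalised system,
$\arg\lambda^k\notin\pi\Q$, and
$s^{1-q}\sum_vp_v^q=\rho^k/\sum_ip_i^q<1$. Thus Proposition \ref{prop:main}
applies to $\mu$. In this section $G^z_n$ denotes the function associated with
$\mu$, at scale $s^n$. Moreover $\lambda^k$ is good and the $a_i$ are
distinct, so $\kappa$ satisfies \eqref{eq:decay} for some $\gamma>0$.

For a function $\varphi$ on $\R$ write $\varphi_n(x)=s^{-n}\varphi(s^{-n}x)$.
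Fix a Schwartz function $\varphi$ whose Fourier transform equals $1$ on
$[-1,1]$ and vanishes outside $[-1/s,1/s]$, and let
$\psi_n=\varphi_n-\varphi_{n-1}$. Then $\widehat{\psi_n}$ is supported in
$\{s^{1-n}\le|\xi|\le s^{-1-n}\}$. Hence $\psi_n=\varphi_{n+1}*\psi_n$, and
\begin{equation}\label{eq:split}
P_z\nu*\psi_n=(P_z\mu*\varphi_{n+1})*(P_z\kappa*\psi_n).
\end{equation}

Consider the first factor. Let $\mu^{(n)}$ be the law of the first $n$ terms
of the random series defining $\mu$, and let $\chi=1_{[-1,1]}$. Then
$G^z_n=P_z\mu^{(n)}*\chi_n$, and $\mu$ is the convolution of $\mu^{(n)}$ with
a probability measure. Also $|\varphi|\le\chi*\Phi$, where $\Phi(x)$ is a
large multiple of $(1+x^2)^{-1}$. By Young's inequality,
\[
\|P_z\mu*\varphi_n\|_q\le\|P_z\mu^{(n)}*\varphi_n\|_q
\le\|G^z_n*\Phi_n\|_q\le\|\Phi\|_1\|G^z_n\|_q .
\]

Convolution with the second factor is an operator of norm at most
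$2\|\varphi\|_1$ on $L^1$ and on $L^\infty$. Since
$\widehat{P_z\kappa}(\xi)=\widehat\kappa(\xi z)$, its norm on $L^2$ is
$O(s^{\gamma n})$, by \eqref{eq:decay} and Plancherel's theorem. By the
Riesz--Thorin theorem its norm on $L^q$ is $O(s^{2\epsilon n})$, where
$\epsilon=\gamma\min\{1/q,1-1/q\}$. Now \eqref{eq:split} and Proposition
\ref{prop:main}, with $b=s^{-\epsilon q}$, give
\[
\sup_{z\in S}\|P_z\nu*\psi_n\|_q=O(s^{\epsilon n}).
\]

It follows that $P_z\nu*\varphi_n$ converges in $L^q(\R)$, uniformly in $z$,
to some function $g_z$. It also converges to $P_z\nu$ in the sense of
distributions, so $g_z$ is the density of $P_z\nu$. This proves (1). For each
$n$ the map
\[
z\mapsto P_z\nu*\varphi_n=\int\varphi_n(\,\cdot-P_zw)\,d\nu(w)
\]
is continuous into $L^q(\R)$, because translation is. A uniform limit of
continuous maps is continuous, which proves (2). \qed

\section{Proof of part (3) of Theorem \ref{thm:main}}\label{sec:3}

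By part (2), $M=\sup_z\|g_z\|_q$ is finite. Fix $z\in S$, write
$z_n=\alpha^{-n}z$, and take Borel versions of the densities. By
\eqref{eq:rot}, for $u\in\Lambda^n$ the measure $P_zf_u\nu$ has density
\begin{equation}\label{eq:dens}
x\mapsto r^{-n}g_{z_n}\bigl(r^{-n}(x-P_zx_u)\bigr).
\end{equation}
Each $w\in K$ can be written uniquely as $w=f_{u_n(w)}(T^nw)$, with
$u_n(w)\in\Lambda^n$ and $T^nw\in K$. Under $\nu$, the letters of $u_n(w)$ are
independent with law $p$, and $T^nw$ has law $\nu$. Since
$\nu|_{K_u}=p_u\cdot f_u\nu$, it follows from \eqref{eq:disint} and
\eqref{eq:dens} that for $\nu$-a.e.\ $w$ and all $n$,
\begin{equation}\label{eq:slice}
\nu_{z,w}(K_{u_n(w)})=p_{u_n(w)}\,r^{-n}\,\frac{X_n(w)}{g_z(P_zw)},
\qquad X_n(w)=g_{z_n}(P_{z_n}T^nw),
\end{equation}
and $0<g_z(P_zw)<\infty$.

The random variable $P_{z_n}T^nw$ has density $g_{z_n}$, which is supported in
$[-1,1]$. So for $t>0$,
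\[
\nu\{X_n\le1/t\}\le2/t,\qquad
\nu\{X_n\ge t\}\le t^{1-q}\|g_{z_n}\|_q^q\le M^qt^{1-q}.
\]
Taking $t=e^{\delta n}$, with $\delta>0$ arbitrary, the Borel--Cantelli lemma
shows that $\log X_n=o(n)$ almost surely. By \eqref{eq:slice}, the law of
large numbers and \eqref{eq:dims},
\[
\lim_{n\to\infty}\frac{\log\nu_{z,w}(K_{u_n(w)})}{n\log r}=\dim_H\nu-1
\quad\text{for $\nu$-a.e.\ }w .
\]
Since $K\cap B(w,dr^n)\subset K_{u_n(w)}\subset B(w,2r^n)$, there is a Borel
set $Y$ with $\nu(Y)=1$ such that for $w\in Y$ the local dimension of
$\nu_{z,w}$ at $w$ exists and equals $\dim_H\nu-1$. For $\nu$-a.e.\ $w$ we
have $\nu_{z,w}(Y)=1$, and $\nu_{z,w'}=\nu_{z,w}$ for $\nu_{z,w}$-a.e.\ $w'$.
For such $w$ the measure $\nu_{z,w}$ has exact dimension $\dim_H\nu-1$. \qed

\section{Proof of part (4) of Theorem \ref{thm:main}}\label{sec:4}

By part (1), $P_z\nu\ll\Leb|_{P_z(K)}$. For the converse, let
$A\subset P_z(K)$ be a Borel set with $P_z\nu(A)=0$, and let $x\in A$. Given
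$n\ge1$, choose $u\in\Lambda^n$ with $x\in P_z(K_u)$. The probability measure
$P_zf_u\nu$ is at most $p_u^{-1}P_z\nu$, so it is carried by
$B(x,2r^n)\setminus A$. By \eqref{eq:dens} its density has $L^q$ norm at most
$Mr^{-n/q'}$, where $q'=q/(q-1)$. H\"older's inequality gives
\[
\Leb\bigl(B(x,2r^n)\setminus A\bigr)\ge M^{-q'}r^n .
\]
Thus no point of $A$ is a density point of $A$, and $\Leb(A)=0$ by Lebesgue's
density theorem. \qed

\end{document}
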